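\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb{F}}

\title{How Light Can a Maximal Antichain Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The LYM weight of a family $\mathcal{F}\subseteq 2^{[n]}$ is the sum of $\binom{n}{|F|}^{-1}$ over all $F\in\mathcal{F}$. Let $\mathcal{L}_n$ be the least LYM weight of a maximal antichain in $2^{[n]}$. It was recently shown that $2^{-n/2+o(n)}\le \mathcal{L}_n\le (4/5)^{n+o(n)}$, and it was asked whether the lower bound can be attained.

We show that it can. More precisely, we prove that $\frac12\sqrt{n}\,2^{-n/2}\le \mathcal{L}_n\le n2^{-n/2}$ for every $n\ge 4$. This determines the exponential rate of $\mathcal{L}_n$, and its value up to a factor of $2\sqrt n$. The antichains that we construct come from a random pair of nested binary linear codes.
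\end{abstract}

\section{Introduction}
\subsection{Background and main results}
A family $\mathcal{F}\subseteq 2^{[n]}$ is an \textit{antichain} if none of its members contains another. It is a \textit{maximal} antichain if, in addition, every subset of $[n]$ contains a member of $\mathcal{F}$ or is contained in one. The \textit{LYM weight} of a family $\mathcal{F}$ is
\[
    L(\mathcal{F})\coloneqq\sum_{F\in\mathcal{F}}\binom{n}{|F|}^{-1},
\]
which is the expected number of members of $\mathcal{F}$ on a uniformly random maximal chain. The LYM inequality (see, for example, \cite{L66}) states that $L(\mathcal{F})\le 1$ for every antichain, and every full layer of $2^{[n]}$ attains equality. The corresponding saturation problem is to find
\[
    \mathcal{L}_n\coloneqq\min\left\{L(\mathcal{F})\colon \mathcal{F}\text{ is a maximal antichain in }2^{[n]}\right\}.
\]
Note that having few members does not make an antichain light. For instance, $\{\varnothing\}$ is a maximal antichain of weight $1$.

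Gr\"uttm\"uller, Hartmann, Kalinowski, Leck and Roberts \cite{GHKLR09} solved the version of this problem in which all members have size $2$ or $3$. In that case, the least weight tends to $1/2$. Small maximal antichains with prescribed set sizes were further studied by Kalinowski, Leck and Roberts \cite{KLR13}, and we refer the reader to \cite{GKLPPP13,MNS14} for related saturation problems in the Boolean lattice. When the sizes are unrestricted, the weight can be exponentially small. To our knowledge, the best bounds so far are the following.

\begin{thm}[Section 3 in \cite{A26}]\label{th: previous}
As $n\to\infty$,
\[
    2^{-n/2+o(n)}\le \mathcal{L}_n\le (4/5)^{n+o(n)}.
\]
\end{thm}

The lower bound holds for every family that has a member comparable to each subset of $[n]$, whether or not it is an antichain. It is also shown in \cite{A26} that the rate $1/\sqrt2$ is correct once the antichain condition is dropped. This led to the first open problem of that paper.

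\begin{question}[Section 6 in \cite{A26}]\label{q: main}
Are there maximal antichains of weight $2^{-n/2+o(n)}$, or does the antichain condition force a larger exponential rate?
\end{question}

Our main result answers Question \ref{q: main}. It shows that the antichain condition costs at most a polynomial factor.

\begin{theorem}\label{th: main}
For every $n\ge 4$,
\[
    \frac{\sqrt{n}}{2}\cdot 2^{-n/2}\le \mathcal{L}_n\le n\cdot 2^{-n/2}.
\]
In particular, $\lim_{n\to\infty}\mathcal{L}_n^{1/n}$ exists and equals $1/\sqrt{2}$.
\end{theorem}

The new part of Theorem \ref{th: main} is the upper bound. The lower bound is that of Theorem \ref{th: previous} with the polynomial factor made explicit, and we include its short proof for completeness.

Our antichains consist of a part that covers sets from below and a part that covers sets from above. The same proof shows how the weight can be divided between the two parts. We call $\mathcal{U}\subseteq 2^{[n]}$ a \textit{proper up-set} if it is closed under taking supersets, $\varnothing\notin\mathcal{U}$ and $[n]\in\mathcal{U}$. We write $\mathcal{S}(\mathcal{U})$ for the family of minimal members of $\mathcal{U}$, and $\mathcal{T}(\mathcal{U})$ for the family of maximal members of $2^{[n]}\setminus\mathcal{U}$.

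\begin{theorem}\label{th: tradeoff}
Let $n\ge 1$.
\begin{enumerate}[(a)]
    \item Every proper up-set $\mathcal{U}\subseteq 2^{[n]}$ satisfies $L(\mathcal{S}(\mathcal{U}))\cdot L(\mathcal{T}(\mathcal{U}))\ge 2^{-n-3}$.
    \item For every integer $0\le k\le n-1$, there is a proper up-set $\mathcal{U}\subseteq 2^{[n]}$ with
    \[
        L(\mathcal{S}(\mathcal{U}))\le 4n\cdot 2^{k-n}\qquad\text{and}\qquad L(\mathcal{T}(\mathcal{U}))\le 2n\cdot 2^{-k}.
    \]
\end{enumerate}
\end{theorem}

\subsection{Main methods and organisation}
Let us first explain where the difficulty lies. Per unit of weight, the sets that are comparable to the most members of the middle layer have size about $n/4$ or about $3n/4$. It is thus natural to choose a light family of small sets and a light family of large sets at random. However, if the two families are chosen independently, then many of the small sets lie inside large ones. The families must therefore be correlated so that no such containment occurs, while every subset of $[n]$ remains covered.

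We obtain both properties from linear duality. Take subspaces $C\subset D\subseteq\F_2^n$ with $\dim D=\dim C+1$. The small sets are the minimal supports of vectors in $D\setminus C$, and the large sets are the complements of the minimal supports of vectors in $C^{\perp}\setminus D^{\perp}$. Every subset of $[n]$ then contains a small set or lies in a large set, and never both. This pairing is classical. The two families of minimal supports form a \textit{binary clutter} and its \textit{blocker}, which go back to the work of Lehman \cite{L64} on matroid ports (see also Edmonds and Fulkerson \cite{EF70} and Seymour \cite{S76}).

Our observation is that a random binary clutter and its blocker are simultaneously almost as light as the lower bound permits. Over $\F_2$, a vector is determined by its support. Hence, if $C$ has dimension about $n/2$ and the pair is random, then each of the two families occupies, in expectation, an $O(2^{-n/2})$ fraction of every layer. This is the averaging that underlies the Gilbert--Varshamov bound for linear codes (see, for example, \cite{MS77}).

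In Section \ref{s: lemmas} we collect four elementary lemmas. In Section \ref{s: upper} we prove the upper bounds of Theorems \ref{th: main} and \ref{th: tradeoff}, and in Section \ref{s: lower} we prove the lower bounds. We conclude in Section \ref{s: discussion} with the questions that remain.

\section{Preliminary lemmas}\label{s: lemmas}
For $x\in\F_2^n$, let $\supp(x)\coloneqq\{i\in[n]\colon x_i=1\}$. For $X\subseteq[n]$, let $E_X$ be the subspace of all vectors whose support is contained in $X$, so that $\dim E_X=|X|$. We write $\langle x,y\rangle\coloneqq\sum_ix_iy_i\in\F_2$, and denote by $W^{\perp}$ the space of all vectors orthogonal to a subspace $W$. Recall that $\dim W^{\perp}=n-\dim W$ and $(W^{\perp})^{\perp}=W$.

For $0\le k\le n-1$, a \textit{$k$-pair} is a pair $(C,D)$ of subspaces of $\F_2^n$ with $C\subset D$, $\dim C=k$ and $\dim D=k+1$. If $(C,D)$ is a $k$-pair, then $(D^{\perp},C^{\perp})$ is an $(n-k-1)$-pair. In particular,
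\begin{equation}\label{eq: sizes}
    |D\setminus C|=2^k\qquad\text{and}\qquad |C^{\perp}\setminus D^{\perp}|=2^{n-k-1}.
\end{equation}

We begin by passing from up-sets to maximal antichains. The family $\mathcal{S}(\mathcal{U})\cup\mathcal{T}(\mathcal{U})$ need not be an antichain, since a member of $\mathcal{T}(\mathcal{U})$ may lie inside a member of $\mathcal{S}(\mathcal{U})$. Such members can be discarded.

\begin{lemma}\label{l: antichain}
For every proper up-set $\mathcal{U}\subseteq 2^{[n]}$, the family $\mathcal{S}(\mathcal{U})\cup\mathcal{T}(\mathcal{U})$ contains a maximal antichain of $2^{[n]}$. Consequently, $\mathcal{L}_n\le L(\mathcal{S}(\mathcal{U}))+L(\mathcal{T}(\mathcal{U}))$.
\end{lemma}
\begin{proof}
Write $\mathcal{S}=\mathcal{S}(\mathcal{U})$ and $\mathcal{T}=\mathcal{T}(\mathcal{U})$. Let $\mathcal{T}'$ consist of the members of $\mathcal{T}$ that are not contained in any member of $\mathcal{S}$, and set $\mathcal{F}\coloneqq\mathcal{S}\cup\mathcal{T}'$.

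Each of $\mathcal{S}$ and $\mathcal{T}'$ is an antichain. Let $S\in\mathcal{S}$ and $T\in\mathcal{T}'$. We have $S\not\subseteq T$, since $S\in\mathcal{U}$ and $T\notin\mathcal{U}$, and we have $T\not\subseteq S$ by the definition of $\mathcal{T}'$. Thus $\mathcal{F}$ is an antichain.

Now let $X\subseteq[n]$. If $X\in\mathcal{U}$, then $X$ contains a member of $\mathcal{S}$. Otherwise, $X\subseteq T$ for some $T\in\mathcal{T}$. Either $T\in\mathcal{T}'$ or $T$ is contained in a member of $\mathcal{S}$, and in both cases $X$ is contained in a member of $\mathcal{F}$. Hence $\mathcal{F}$ is maximal.
\end{proof}

The next lemma is the standard duality between a binary clutter and its blocker \cite{L64,S76}. We include a proof.

\begin{lemma}\label{l: alternative}
Let $(C,D)$ be a $k$-pair and let $X\subseteq[n]$. Then exactly one of the following holds.
\begin{enumerate}[(i)]
    \item There is $x\in D\setminus C$ with $\supp(x)\subseteq X$.
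    \item There is $y\in C^{\perp}\setminus D^{\perp}$ with $\supp(y)\cap X=\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in D\setminus C$ and $y\in C^{\perp}\setminus D^{\perp}$. The space $D$ is spanned by $C$ and $x$, and $y$ is orthogonal to $C$ but not to $D$. Therefore $\langle x,y\rangle=1$, and the supports of $x$ and $y$ intersect. It follows that (i) and (ii) cannot both hold.

Suppose that (i) fails, and fix $x_0\in D\setminus C$. Then $x_0\notin C+E_X$. Indeed, if $x_0=c+z$ with $c\in C$ and $z\in E_X$, then $z\in D\setminus C$ and $\supp(z)\subseteq X$. Hence there is $y\in(C+E_X)^{\perp}$ with $\langle x_0,y\rangle=1$. This vector lies in $C^{\perp}\setminus D^{\perp}$, and it vanishes on $X$ because it is orthogonal to $E_X$. Thus (ii) holds.
\end{proof}

We will also use the fact that minimal supports are not too large. This only affects the constant factors in our bounds.

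\begin{lemma}\label{l: small support}
Let $(C,D)$ be a $k$-pair, and let $A$ be inclusion-minimal among the supports of the vectors in $D\setminus C$. Then $1\le|A|\le n-k$.
\end{lemma}
\begin{proof}
Let $A=\supp(x)$ with $x\in D\setminus C$. Since $x\ne0$, the set $A$ is non-empty. If $|A|>n-k$, then $\dim E_A+\dim C>n$, so there is a non-zero vector $c\in C\cap E_A$. The vector $x+c$ belongs to $D\setminus C$, and its support is $A\setminus\supp(c)$. This contradicts the minimality of $A$.
\end{proof}

Finally, we bound the part of a layer that a family of given weight can cover. Set $b(h)\coloneqq\binom{h}{\lfloor h/2\rfloor}$.

\begin{lemma}\label{l: layer}
Let $\mathcal{F}\subseteq 2^{[n]}$, let $0\le m\le n$, and let $X$ be a uniformly random $m$-element subset of $[n]$. Then
\[
    \mathbb{P}\left(\exists F\in\mathcal{F}\colon F\subseteq X\right)\le b(m)L(\mathcal{F})
    \qquad\text{and}\qquad
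    \mathbb{P}\left(\exists F\in\mathcal{F}\colon X\subseteq F\right)\le b(n-m)L(\mathcal{F}).
\]
\end{lemma}
\begin{proof}
For a fixed set $F$,
\[
    \mathbb{P}(F\subseteq X)=\binom{m}{|F|}\binom{n}{|F|}^{-1}\le b(m)\binom{n}{|F|}^{-1}.
\]
The first inequality follows from the union bound. The second follows from the first by taking complements, which preserves the LYM weight.
\end{proof}

\section{Upper bounds}\label{s: upper}
Both upper bounds are consequences of the following lemma.

\begin{lemma}\label{l: random}
For every integer $0\le k\le n-1$, there is a random proper up-set $\mathcal{U}\subseteq2^{[n]}$ such that
\[
    \mathbb{E}\left[L(\mathcal{S}(\mathcal{U}))\right]\le\frac{(n-k)2^{k}}{2^n-1}
    \qquad\text{and}\qquad
    \mathbb{E}\left[L(\mathcal{T}(\mathcal{U}))\right]\le\frac{(k+1)2^{n-k-1}}{2^n-1}.
\]
\end{lemma}
\begin{proof}
Let $(C,D)$ be a uniformly random $k$-pair, and set
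\[
    \mathcal{U}\coloneqq\left\{X\subseteq[n]\colon \supp(x)\subseteq X\text{ for some }x\in D\setminus C\right\}.
\]
This is a proper up-set, because $D\setminus C$ is non-empty and does not contain the zero vector.

We first consider $\mathcal{S}(\mathcal{U})$, which consists of the minimal supports of the vectors in $D\setminus C$. The distribution of $(C,D)$ is invariant under all invertible linear maps of $\F_2^n$, and these act transitively on the non-zero vectors. Hence all non-zero vectors are equally likely to lie in $D\setminus C$. By \eqref{eq: sizes},
\begin{equation}\label{eq: uniform}
    \mathbb{P}(z\in D\setminus C)=\frac{2^k}{2^n-1}\qquad\text{for every }z\in\F_2^n\setminus\{0\}.
\end{equation}
The only vector with support $A$ is the indicator vector $\mathbf{1}_A$. Thus, by Lemma \ref{l: small support} and \eqref{eq: uniform},
\begin{align*}
    \mathbb{E}\left[L(\mathcal{S}(\mathcal{U}))\right]
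    \le\sum_{a=1}^{n-k}\binom{n}{a}^{-1}\sum_{\substack{A\subseteq[n]\\|A|=a}}\mathbb{P}\left(\mathbf{1}_A\in D\setminus C\right)
    =\frac{(n-k)2^k}{2^n-1}.
\end{align*}

We now turn to $\mathcal{T}(\mathcal{U})$. By Lemma \ref{l: alternative}, we have $X\notin\mathcal{U}$ if and only if $[n]\setminus X$ contains the support of a vector in $C^{\perp}\setminus D^{\perp}$. The members of $\mathcal{T}(\mathcal{U})$ are therefore exactly the complements of the minimal supports of the vectors in $C^{\perp}\setminus D^{\perp}$. The map $(C,D)\mapsto(D^{\perp},C^{\perp})$ is a bijection from the $k$-pairs to the $(n-k-1)$-pairs, so $(D^{\perp},C^{\perp})$ is a uniformly random $(n-k-1)$-pair. As complementation preserves the LYM weight, the above calculation with $n-k-1$ in place of $k$ gives
\[
    \mathbb{E}\left[L(\mathcal{T}(\mathcal{U}))\right]\le\frac{(k+1)2^{n-k-1}}{2^n-1}.\qedhere
\]
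\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th: main}]
Let $k=\lfloor n/2\rfloor$. By Lemmas \ref{l: antichain} and \ref{l: random},
\[
    \mathcal{L}_n\le\frac{(n-k)2^k+(k+1)2^{n-k-1}}{2^n-1}.
\]
The numerator equals $\frac{3n+2}{4}\cdot2^{n/2}$ if $n$ is even, and $\frac{n+1}{\sqrt2}\cdot2^{n/2}$ if $n$ is odd. For $n\ge4$, it is at most $\frac{7n}{8}\cdot2^{n/2}$ in both cases. Since $2^n-1\ge\frac{15}{16}\cdot2^n$, we obtain
\[
    \mathcal{L}_n\le\frac{14}{15}\,n\,2^{-n/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: tradeoff}(b)]
Set $\sigma\coloneqq2n\cdot2^{k-n}$ and $\tau\coloneqq n\cdot2^{-k}$. Since $2^n-1\ge2^{n-1}$, the random up-set of Lemma \ref{l: random} satisfies
\[
    \mathbb{E}\left[\frac{L(\mathcal{S}(\mathcal{U}))}{\sigma}+\frac{L(\mathcal{T}(\mathcal{U}))}{\tau}\right]\le2.
\]
Take an outcome in which this sum is at most $2$. Both summands are non-negative, so $L(\mathcal{S}(\mathcal{U}))\le2\sigma$ and $L(\mathcal{T}(\mathcal{U}))\le2\tau$, as required.
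\end{proof}

\begin{remark}
Let $n=7$, let $D$ be the binary Hamming code, and let $C$ be its even-weight subcode. Then $C^{\perp}=D$ and $D^{\perp}=C$. The resulting maximal antichain consists of the seven lines of the Fano plane and their complements, and its weight is $2/5$.
\end{remark}

\section{Lower bounds}\label{s: lower}
\begin{proof}[Proof of the lower bound in Theorem \ref{th: main}]
Let $\mathcal{F}$ be a maximal antichain, and set $m\coloneqq\lfloor n/2\rfloor$ and $h\coloneqq\lceil n/2\rceil$. Let $\mathcal{F}_1$ consist of the members of $\mathcal{F}$ of size at most $m$, and let $\mathcal{F}_2\coloneqq\mathcal{F}\setminus\mathcal{F}_1$. Every $m$-element set contains a member of $\mathcal{F}_1$ or is contained in a member of $\mathcal{F}_2$. By Lemma \ref{l: layer},
\[
    1\le b(m)L(\mathcal{F}_1)+b(h)L(\mathcal{F}_2)\le b(h)L(\mathcal{F}).
\]
The standard estimate $b(2j)\le4^j/\sqrt{\pi j}$, together with the identity $b(2j-1)=b(2j)/2$, gives $b(h)\le2^h/\sqrt{\pi h/2}$. As $n/2\le h\le(n+1)/2$, we conclude that
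\[
    L(\mathcal{F})\ge\sqrt{\frac{\pi n}{8}}\cdot2^{-n/2}\ge\frac{\sqrt n}{2}\cdot2^{-n/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: tradeoff}(a)]
Let $m$ be the least integer such that at least half of the $m$-element subsets of $[n]$ belong to $\mathcal{U}$. Since $\mathcal{U}$ is proper, $1\le m\le n$. At least half of the $m$-element sets contain a member of $\mathcal{S}(\mathcal{U})$, and more than half of the $(m-1)$-element sets are contained in a member of $\mathcal{T}(\mathcal{U})$. By Lemma \ref{l: layer} and the bound $b(h)\le2^h$,
\[
    L(\mathcal{S}(\mathcal{U}))\ge2^{-m-1}\qquad\text{and}\qquad L(\mathcal{T}(\mathcal{U}))\ge2^{-(n-m+1)-1}.
\]
Multiplying these inequalities completes the proof.
\end{proof}

\section{Discussion and open problems}\label{s: discussion}
We have shown that $\mathcal{L}_n=2^{-n/2+O(\log n)}$, which settles Question \ref{q: main}. We have not determined the order of magnitude of $\mathcal{L}_n$, as the two bounds of Theorem \ref{th: main} differ by a factor of $2\sqrt n$.

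\begin{question}
What is the order of magnitude of $2^{n/2}\mathcal{L}_n$? In particular, is it linear in $n$?
\end{question}

The reason for the gap can be seen in the proofs. When Lemma \ref{l: layer} is applied to the middle layer, its estimate for a single set is tight up to a constant factor only if the size of that set is within $O(\sqrt n)$ of $n/4$ or $3n/4$. In contrast, Lemma \ref{l: random} pays $\Theta(2^{-n/2})$ on each of linearly many layers. To close the gap, one would have to decide whether the remaining layers can be avoided.

Theorem \ref{th: tradeoff} concerns the case in which the sizes of the members are unrestricted. The paper \cite{A26} also asks about maximal antichains whose members have size at most $n/2$. Our construction relies on members of size close to $3n/4$, and so it does not answer that question.

\end{document}
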